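\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\parskip\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{main}[theorem]{Main Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{constr}[theorem]{Construction}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sN}{\mathsf{N}}

\begin{document}
\title{Maps of curves on a surface preserving an intersection number or an intersection bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be an orientable surface of finite type and complexity at least $2$. In the $k$-curve graph of $S$, two curves are adjacent when they meet at most $k$ times. We prove that, for every $k\geq 1$, all automorphisms of this graph are induced by homeomorphisms of $S$. This was known for $|\chi(S)|\geq k+512$. For $k\geq4$ we prove it for all injective endomorphisms, by recognising disjoint curves from their common neighbours; orbits of Dehn twists take over the role that round-up triples have in buildings. We also show that every connected invariant graph on the curves, with bounded intersection number along its edges, determines the curve graph. On closed surfaces this covers the graphs defined by one exact intersection number. Finally, we obtain rigidity for all sufficiently rich graphs of multicurves.
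\end{abstract}

\section{Introduction}
Let $S$ be a connected orientable surface of genus $g$ with $n$ punctures, let $\cC$ be its set of curves, and let $i(a,b)$ be the geometric intersection number of $a,b\in\cC$. Many papers choose a natural relation on $\cC$, or on a set of similar objects, and ask whether every permutation preserving it comes from a homeomorphism of $S$. For disjointness, which defines the \emph{curve graph}, this is the theorem of Ivanov \cite{Iva97}, Korkmaz \cite{Kor} and Luo \cite{Luo}. Shackleton \cite{Sha} extends it to injective maps. Schmutz Schaller \cite{Sch} treats nonseparating curves meeting exactly once, and Irmak \cite{Irm} treats disjoint nonseparating curves. Ivanov's metaconjecture \cite{Iva06} predicts the same answer for every sufficiently rich structure naturally associated to $S$; see Margalit \cite{Mar} for problems around it. Brendle \& Margalit \cite{BM} and McLeay \cite{McL} confirm it for large classes of complexes defined by disjointness of subsurfaces, provided some of the subsurfaces are small compared to $S$.

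Less is known when adjacent curves may intersect many times. The closest result to ours is due to Agrawal, Aougab, Chandran, Loving, Oakley, Shapiro \& Xiao \cite{AAC}. They consider the relation $i(a,b)\leq k$ and obtain the expected answer when $|\chi(S)|\geq k+512$. On a given surface this leaves all but finitely many $k$ open, and to our knowledge the restriction has not been removed since. We remove it here. More generally, we study maps preserving
\begin{itemize}
\item[$(i)$] an upper bound on the intersection number of two curves,
\item[$(ii)$] one intersection number, or a finite set of them, or
\item[$(iii)$] an invariant relation between curves, or between multicurves, on which the intersection number is bounded.
\end{itemize}
The precise hypotheses are given in Section~\ref{statements}. Case $(ii)$ is an analogue for surfaces of the Beckman--Quarles theorem \cite{BQ}.

Our starting point is the work of De Schepper \& Van Maldeghem \cite{DV} on maps of polar spaces preserving one Weyl distance or one incidence condition. They recover lines from common neighbourhoods by means of \emph{round-up triples}, introduced by Kasikova \& Van Maldeghem \cite{KV}, and round-up quadruples. A vertex adjacent to two members of a round-up triple must be adjacent to the third. On a surface, the orbit of a curve under a Dehn twist behaves in the same way, with ``infinitely many'' in place of ``two''. Counting how many such orbits can be mutually adjacent detects disjointness. This settles Case $(i)$ for $k\geq4$, even for injective maps that preserve the bound in one direction only. For the remaining graphs we combine arguments on common neighbours with two theorems on quasi-isometries, due to Rafi \& Schleimer \cite{RS} and to Behrstock, Kleiner, Minsky \& Mosher \cite{BKMM}.

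\section{Preliminaries}
The \emph{complexity} of $S$ is $\xi(S)=3g-3+n$. We always assume $\xi:=\xi(S)\geq2$, and we write $S_{g,n}$ if we want to specify $g$ and $n$.

\subsection{Curves and mapping classes}
The material in this subsection is standard; see \cite{FM}.

\textbf{Curves} $-$ A \emph{curve} is an isotopy class of simple closed curves that bound neither a disc nor a once-punctured disc. Curves $a,b$ are \emph{disjoint} if $i(a,b)=0$, which includes the case $a=b$. Otherwise they \emph{cross}. A \emph{multicurve} is a nonempty set of pairwise disjoint curves, and $i$ extends additively to multicurves. A multicurve has at most $\xi$ members. If it has $\xi$ members, it is a \emph{pants decomposition}, and it contains every curve disjoint from it. A set of multicurves \emph{fills} if every curve crosses one of its members.

\textbf{Mapping classes} $-$ We write $\Mod(S)$ for the mapping class group, and $\Mod^\pm(S)$ for the extended group, which includes the orientation-reversing classes. Both are finitely generated. The Dehn twist $T_c$ about a curve $c$ fixes every curve disjoint from $c$. For all curves $a,b$ and all integers $m$ we have
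\begin{equation}\label{twist}
\bigl|\,i(T_c^ma,b)-|m|\,i(a,c)\,i(b,c)\,\bigr|\leq i(a,b).
\end{equation}

\begin{fact}\label{finite}
\begin{itemize}
\item[$(i)$] For given $m$ and $k$, the $m$-tuples of multicurves with pairwise intersection numbers at most $k$ form finitely many $\Mod(S)$-orbits.
\item[$(ii)$] Let $t$ be a finite set of multicurves that fills. For each $k$, only finitely many multicurves meet every member of $t$ at most $k$ times. Only finitely many elements of $\Mod^\pm(S)$ map $t$ into a given finite set.
\end{itemize}
\end{fact}

\textbf{Sides} $-$ The \emph{sides} of a curve $c$ are the components of $S$ cut along $c$. A side is \emph{large} if it is not a twice-punctured disc. We call $c$ \emph{extreme} if it is nonseparating or bounds a twice-punctured disc. An extreme curve has exactly one large side. Any other curve has two large sides, and each of them contains an extreme curve, since it has positive genus or at least three punctures.

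A curve \emph{meets} a large side $Y$ if it cannot be isotoped out of $Y$. Every curve other than $c$ meets a large side of $c$, and a curve crossing $c$ meets all large sides of $c$.

\subsection{Laminations and projections}
\textbf{Laminations} $-$ Fix a complete hyperbolic metric of finite area and identify curves with their geodesic representatives. Measured laminations have compact support. We refer to \cite{CB,FLP} for the following facts.

\begin{fact}\label{lam}
\begin{itemize}
\item[$(i)$] Every infinite set of curves contains a sequence of distinct curves $a_m$, with lengths $l_m\to\infty$, such that $a_m/l_m$ converges to a nonzero measured lamination $\lambda$. Then $i(a_m,b)/l_m\to i(\lambda,b)$ for every curve $b$. If almost all $a_m$ avoid an open set, then so does the support of $\lambda$.
\item[$(ii)$] The support of $\lambda$ is a finite union of minimal laminations. Each of these, say $\mu$, has a connected open neighbourhood $U$ that contains a curve, and such that every curve other than $\mu$ that intersects $U$ crosses $\mu$. If $\mu$ is a curve, one takes a collar for $U$. Otherwise one takes the interior of the subsurface with geodesic boundary filled by $\mu$.
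\end{itemize}
\end{fact}

\textbf{Projections} $-$ Let $Y$ be a large side of a curve $c$. For curves $a,b$ meeting $Y$, let $d_Y(a,b)$ be their subsurface projection distance, as defined by Masur \& Minsky \cite{MM2}. It is symmetric and satisfies the triangle inequality.

\begin{fact}[\cite{MM1,MM2}]\label{proj}
\begin{itemize}
\item[$(i)$] For each $k$ there is a constant $M$ such that $d_Y(a,b)\leq M$ whenever $a,b$ meet $Y$ and $i(a,b)\leq k$.
\item[$(ii)$] Each subgroup of finite index in $\Mod(S)$ contains an element $f$, fixing $c$ and preserving $Y$, such that $d_Y(a,f^mb)\to\infty$ as $m\to\infty$, for all $a,b$ meeting $Y$.
\end{itemize}
\end{fact}

In $(ii)$ one takes a power of a mapping class that is supported on $Y$ and pseudo-Anosov there. We call such an $f$ a \emph{translation} of $Y$.

\section{Statements of the results}\label{statements}
\begin{definition}
Let $D$ be a finite nonempty set of nonnegative integers.
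\begin{itemize}
\item The \emph{$D$-intersection graph} $\Gamma_D$ has vertex set $\cC$, and distinct curves $a,b$ are adjacent if $i(a,b)\in D$.
\item The \emph{$k$-curve graph} $\Gamma_{\leq k}$ is $\Gamma_{\{0,\ldots,k\}}$. The \emph{curve graph} is $\Gamma_0:=\Gamma_{\leq0}$.
\item A graph whose vertices are curves or multicurves is \emph{bounded} if the intersection numbers of adjacent vertices are bounded.
\item A graph whose vertices are curves is \emph{admissible} if it is connected, bounded, invariant under a subgroup of finite index in $\Mod(S)$, and has all extreme curves among its vertices.
\end{itemize}
\end{definition}

\textbf{Degenerate cases} $-$ The edgeless graph and the complete graph on $\cC$ show that neither connectedness nor boundedness can simply be omitted below. A separating curve meets every curve an even number of times. So if $D$ consists of odd numbers, then the separating curves are isolated in $\Gamma_D$ and have to be discarded.

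One surface needs special attention.

\begin{ex}[\textbf{The twice-punctured torus}]\label{special}
Let $S=S_{1,2}$. The quotient of $S$ by its hyperelliptic involution is a sphere with five marked points: four branch points and the image $p$ of the punctures. Luo \cite{Luo} shows that passing to the quotient gives an isomorphism $a\mapsto\bar a$ from the curve graph of $S$ to that of $S_{0,5}$. The curve $a$ is separating precisely if the twice-marked disc bounded by $\bar a$ contains $p$. Hence $\Mod^\pm(S_{0,5})$ acts on $\Gamma_0$, and it is the full automorphism group. The automorphisms induced by homeomorphisms of $S$ form the stabiliser of $p$, which has index $5$.
\end{ex}

Our first result assumes neither surjectivity nor invariance.

\begin{main}\label{main1}
Let $S'$ be a connected orientable surface of finite type with $1\leq\xi(S')\leq\xi(S)$, and let $\rho$ be an injective map from the curves of $S$ to the curves of $S'$. Suppose that there is a number $\ell$ such that
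\[ i(a,b)\leq4\quad\Longrightarrow\quad i(\rho a,\rho b)\leq\ell. \]
Then $\xi(S')=\xi(S)$, and $\rho$ maps disjoint curves to disjoint curves. If $S'=S$, then $\rho$ is an automorphism of $\Gamma_0$. If $\xi(S)\geq4$, then $\rho$ is induced by a homeomorphism $S\to S'$.
\end{main}

\begin{main}\label{main2}
Every isomorphism between two admissible graphs on $S$ is the restriction of an automorphism of $\Gamma_0$. In particular, it is induced by a homeomorphism if $S\neq S_{1,2}$.
\end{main}

The third result is a form of Ivanov's metaconjecture in which the vertices may have any topological type.

\begin{main}\label{main3}
Let $S\neq S_{1,2}$ and let $\cX$ be a nonempty $\Mod^\pm(S)$-invariant set of multicurves. There is a number $k_0$ with the following property. Let $\Gamma$ be a bounded $\Mod^\pm(S)$-invariant graph on $\cX$ in which any two distinct vertices $x,y$ with $i(x,y)\leq k_0$ are adjacent. Then every automorphism of $\Gamma$ is induced by a homeomorphism of $S$.
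\end{main}

For the graphs defined by intersection numbers we obtain the following.

\begin{cor}\label{cor1}
For every $k\geq1$, each automorphism of $\Gamma_{\leq k}$ is induced by a homeomorphism of $S$. If $k\geq4$, the same holds for each injective graph homomorphism $\Gamma_{\leq k}\to\Gamma_{\leq k}$.
\end{cor}

\begin{cor}\label{cor2}
Let $g\geq2$ and let $D$ be a finite nonempty set of nonnegative integers.
\begin{itemize}
\item[$(i)$] If $D$ contains an even number, then each automorphism of $\Gamma_D$ is induced by a homeomorphism of $S$.
\item[$(ii)$] If $D$ consists of odd numbers and $n\leq1$, then the same holds for the subgraph of $\Gamma_D$ induced on the nonseparating curves.
\end{itemize}
\end{cor}

\begin{rem}
We do not treat injective endomorphisms of $\Gamma_{\leq k}$ for $1\leq k\leq3$, nor Corollary~\ref{cor2}$(ii)$ for $n\geq2$. Main Theorem~\ref{main3} requires edges between intersecting multicurves, so it does not remove the hypothesis on small subsurfaces from \cite{BM,McL}.
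\end{rem}

\section{Sketch of the proof}
We adapt the round-up triples of \cite{KV,DV} as follows.

\begin{definition}
An infinite set $A$ of vertices of a graph is a \emph{round-up set} if every vertex adjacent to infinitely many members of $A$ is adjacent to all of them.
\end{definition}

If $a$ crosses $c$, then $\{T_c^ma\mid m\in\mathbb Z\}$ is a round-up set of every $\Gamma_D$. Indeed, by \eqref{twist} a curve crossing $c$ is adjacent to only finitely many of its members, and any other curve is fixed by $T_c$. So the common neighbours of this set are all disjoint from $c$. The next notions record what remains of such a set under a map that distorts intersection numbers.

\begin{definition}
For an infinite set $A$ of curves, $\sN(A)$ is the set of curves $b$ with $\sup_{a\in A}i(a,b)<\infty$. Two infinite sets $A,A'$ are \emph{joined} if $A\subseteq\sN(A')$ and $A'\subseteq\sN(A)$.
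\end{definition}

In Section~\ref{construction} we construct $\xi$ pairwise joined round-up sets among the common neighbours of two disjoint curves. In Section~\ref{large} we show that $\xi$ is the largest possible number, and that it forces the common neighbours to be disjoint. This reduces Main Theorem~\ref{main1} to the known results collected in Section~\ref{curvegraph}. Joins were already used in \cite{BM,AAC} to recognise subsurfaces. The passage to a limit lamination is the device behind Luo's proof, given in \cite{MM1}, that $\Gamma_0$ has infinite diameter.

In Section~\ref{admissible} we reduce Main Theorem~\ref{main2} to a map that moves curves a bounded distance. We show that this map fixes the extreme curves, and then use orbits of translations, in place of twist orbits, to reach all other vertices. In Section~\ref{multi} we use cliques with finitely many common neighbours to let a graph automorphism act on $\Mod^\pm(S)$ by a quasi-isometry.

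\section{The curve graph}\label{curvegraph}
Let $d$ be the path metric of $\Gamma_0$. This graph is connected, has infinite diameter, and satisfies $d(a,b)\leq2i(a,b)+1$; see \cite{MM1}. We use three published rigidity theorems. Recall that $\xi(S)\geq2$.

\begin{theorem}[Shackleton \cite{Sha}, extending \cite{Iva97,Kor,Luo}]\label{shack}
Let $\rho$ be an injective map from the curves of $S$ to the curves of $S'$ that preserves disjointness. If $S'=S\neq S_{1,2}$, or if $\xi(S)\geq4$ and $\xi(S')\leq\xi(S)$, then $\rho$ is induced by a homeomorphism.
\end{theorem}

By Example~\ref{special} and the case $S=S_{0,5}$, such a map is still an automorphism of $\Gamma_0$ if $S'=S=S_{1,2}$.

\begin{theorem}[Rafi \& Schleimer \cite{RS}]\label{rs}
Every quasi-isometry of $\Gamma_0$ is at bounded distance from an automorphism of $\Gamma_0$.
\end{theorem}

\begin{theorem}[Behrstock, Kleiner, Minsky \& Mosher \cite{BKMM}; see also Hamenst\"adt \cite{Ham}]\label{bkmm}
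If $S\neq S_{1,2}$, then every quasi-isometry of $\Mod^\pm(S)$ is at bounded distance from a left multiplication.
\end{theorem}

The extra automorphisms of Example~\ref{special} do not preserve $\Gamma_{\leq k}$ for $k\geq1$, as the following lemma shows.

\begin{lemma}\label{torus}
Let $S=S_{1,2}$, let $k\geq1$, and let $\psi\in\Aut(\Gamma_0)$ not be induced by a homeomorphism of $S$. Then there are curves $a,b$ with $i(a,b)=k$ and $i(\psi a,\psi b)\geq2k$.
\end{lemma}
\begin{proof}
The preimage of $\bar a$ consists of $m_a$ parallel copies of $a$, where $m_a=1$ if $a$ is separating and $m_a=2$ otherwise. If $\bar a$ and $\bar b$ are in minimal position, then so are their preimages. Indeed, an innermost bigon between the preimages either projects to a bigon without marked points, or is invariant under the involution. In the second case the involution would interchange its two edges, whereas it preserves both preimages. Counting intersection points gives
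\[ m_am_b\,i(a,b)=2\,i(\bar a,\bar b). \]
View $\psi$ as a mapping class of the quotient sphere. Then $p':=\psi^{-1}(p)$ differs from $p$. Take a disc containing exactly three marked points, including $p'$ but not $p$. In this disc choose curves $\bar a,\bar b$ with $i(\bar a,\bar b)=2k$, such that $\bar a$ encloses $p'$. Both $a$ and $b$ are nonseparating, so $i(a,b)=k$. The curve $\psi a$ is separating, so $i(\psi a,\psi b)\geq2k$.
\end{proof}

\section{Construction of round-up sets adjacent to two disjoint curves}\label{construction}
\begin{constr}\label{con}
Let $a,b$ be disjoint curves, and let $\{c_1,\ldots,c_\xi\}$ be a pants decomposition containing both. For each $j$, the curves $c_l$ with $l\neq j$ cut out a one-holed torus or a four-holed sphere containing $c_j$. In this subsurface choose a curve $a_j$ that crosses $c_j$ once or twice, respectively. Put
\[ A_j=\{T_{c_j}^ma_j\mid m\in\mathbb Z\}. \]
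\end{constr}

\begin{lemma}\label{conlemma}
Each $A_j$ is infinite. Every member of $A_j$ meets each of $a,b$ at most twice, and meets every member of $A_l$, $l\neq j$, at most four times.
\end{lemma}
\begin{proof}
The first assertion follows from \eqref{twist}. The curves $a,b$ belong to the pants decomposition, so they are fixed by $T_{c_j}$ and meet $a_j$ at most twice. For $l\neq j$, the twist $T_{c_j}$ fixes $a_l$ and commutes with $T_{c_l}$. Hence every member of $A_j$ meets every member of $A_l$ exactly $i(a_j,a_l)$ times.

Remove thin collars around all the curves $c_1,\ldots,c_\xi$. The curve $a_j$ enters only the collar of $c_j$. It has exactly one arc in each pair of pants adjacent to $c_j$, and no other arcs. This arc either joins two boundary components that are both copies of $c_j$, or returns to one boundary component and separates the other two holes. Two such arcs, belonging to $c_j$ and $c_l$, can be drawn with at most two intersection points. Any twisting of their endpoints can be moved into the collars, where $a_j$ and $a_l$ do not meet. At most two pairs of pants are adjacent to $c_j$, so $i(a_j,a_l)\leq4$.
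\end{proof}

\section{The $k$-curve graphs for $k\geq4$}\label{large}
\subsection{Properties of joined sets}
\begin{lemma}\label{joined}
Let $A_1,\ldots,A_r$ be pairwise joined infinite sets of curves on a surface $S'$ with $\xi(S')\geq1$. Then there are distinct, pairwise disjoint curves $e_1,\ldots,e_r$ such that every member of $\sN(A_j)$ is disjoint from $e_j$. In particular $r\leq\xi(S')$. If $r=\xi(S')$, then any two members of $\sN(A_1)\cap\cdots\cap\sN(A_r)$ are disjoint.
\end{lemma}
\begin{proof}
For each $j$, let $\lambda_j$ be a limit of $A_j$ as in Fact~\ref{lam}$(i)$. Let $\mu_j$ be a minimal component of its support, and let $U_j$ be the neighbourhood given by Fact~\ref{lam}$(ii)$. Put $e_j=\mu_j$ if $\mu_j$ is a curve. Otherwise let $e_j$ be any curve in $U_j$.

Let $b\in\sN(A_j)$. By Fact~\ref{lam}$(i)$ we have $i(b,\lambda_j)=0$, so $b$ does not cross $\mu_j$. Hence $b=\mu_j$ or $b$ avoids $U_j$. In both cases $i(b,e_j)=0$.

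Now let $l\neq j$. Since $A_l\subseteq\sN(A_j)$, all but at most one member of $A_l$ avoid $U_j$. Therefore
\begin{equation}\label{avoid}
\mu_l\cap U_j=\emptyset.
\end{equation}
We claim that the geodesics $e_j$ and $e_l$ have no point in common. If $\mu_l$ is a curve, this follows from \eqref{avoid}, as $e_j\subseteq U_j$. The same applies with $j$ and $l$ interchanged.

So suppose that neither $\mu_j$ nor $\mu_l$ is a curve. The frontier of $U_j$ consists of closed geodesics. By \eqref{avoid}, none of them crosses $\mu_l$, and so none of them intersects $U_l$. The connected set $U_l$ thus avoids the frontier of $U_j$. It contains $\mu_l$, which lies outside $U_j$. Hence $U_l\cap U_j=\emptyset$, and the claim follows.

Thus $\{e_1,\ldots,e_r\}$ is a multicurve with $r$ members, and $r\leq\xi(S')$. If equality holds, it is a pants decomposition. A curve in all the sets $\sN(A_j)$ is disjoint from this pants decomposition, and hence belongs to it.
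\end{proof}

\subsection{Constructing $\Gamma_0$}
Lemmas~\ref{conlemma} and~\ref{joined} give a description of disjointness in terms of the graph alone.

\begin{prop}
Let $k\geq4$. Two distinct curves $a,b$ are disjoint if and only if $\Gamma_{\leq k}$ has $\xi$ round-up sets, consisting of common neighbours of $a$ and $b$, such that any two curves taken from different sets are adjacent.
\end{prop}
\begin{proof}
If $a,b$ are disjoint, take the sets of Construction~\ref{con}. The members of $A_j$ cross $c_j$, so they differ from $a$, from $b$ and from the members of the other sets. They have the required adjacencies by Lemma~\ref{conlemma}. Conversely, sets as in the statement are pairwise joined, and Lemma~\ref{joined}, with $S'=S$, shows that $a,b$ are disjoint.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main1}]
Let $a,b$ be disjoint and let $A_1,\ldots,A_\xi$ be as in Construction~\ref{con}. The sets $\rho(A_j)$ are infinite, because $\rho$ is injective. By Lemma~\ref{conlemma} and the hypothesis on $\rho$, they are pairwise joined, and $\rho a,\rho b\in\sN(\rho(A_j))$ for all $j$. Lemma~\ref{joined} gives $\xi\leq\xi(S')$. So equality holds, and the same lemma shows that $\rho a$ and $\rho b$ are disjoint. The remaining assertions follow from Theorem~\ref{shack} and the sentence after it.
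\end{proof}

\section{Admissible graphs}\label{admissible}
\subsection{Reduction to bounded displacement}
\begin{lemma}\label{qi}
If $\Gamma$ is admissible, then the inclusion of its vertex set in $\cC$ is a quasi-isometry from $\Gamma$ to $\Gamma_0$.
\end{lemma}
\begin{proof}
Every curve is disjoint from an extreme curve, and so lies within $d$-distance $1$ of a vertex. Adjacent vertices are at bounded $d$-distance, since $\Gamma$ is bounded. It remains to bound the path metric $d_\Gamma$ of $\Gamma$ in terms of $d$.

By Fact~\ref{finite}$(i)$, the disjoint pairs of vertices form finitely many orbits under a group preserving $\Gamma$. As $\Gamma$ is connected, there is an $L$ such that disjoint vertices are at $d_\Gamma$-distance at most $L$. For a curve $c$, let $V_c$ be the set of vertices disjoint from $c$. If $c$ is extreme, then $V_c$ has $d_\Gamma$-diameter at most $2L$. If not, choose an extreme curve in each side of $c$. These two curves are disjoint, and each member of $V_c$ is disjoint from one of them. So the diameter is at most $3L$.

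If $c,c'$ are disjoint, then $V_c\cap V_{c'}\neq\emptyset$. Indeed, this set contains $c$ if $c$ is extreme. Otherwise it contains an extreme curve in a side of $c$ not met by $c'$. Following a geodesic of $\Gamma_0$, we obtain $d_\Gamma(a,b)\leq3L\,(d(a,b)+1)$ for all vertices $a,b$.
\end{proof}

Let $\rho:\Gamma\to\Gamma'$ be an isomorphism of admissible graphs. By Lemma~\ref{qi} and Theorem~\ref{rs}, there are $\psi\in\Aut(\Gamma_0)$ and $R\geq0$ with $d(\rho a,\psi a)\leq R$ for all vertices $a$ of $\Gamma$.

The graph $\psi^{-1}(\Gamma')$ is again admissible. This is clear if $\psi$ is induced by a homeomorphism. Otherwise $S=S_{1,2}$. Then all curves are extreme, and the image of $\Mod(S)$ has finite index in $\Aut(\Gamma_0)$. The graph $\Gamma'$ has finitely many orbits of edges under a subgroup of finite index in $\Aut(\Gamma_0)$. Hence so has $\psi^{-1}(\Gamma')$, which is therefore bounded and invariant under a subgroup of finite index in $\Mod(S)$.

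\textbf{Convention} $-$ Replacing $\rho$ by $\psi^{-1}\rho$ and $\Gamma'$ by $\psi^{-1}(\Gamma')$, we assume that $d(a,\rho a)\leq R$ for all vertices $a$ of $\Gamma$. We fix a subgroup $G_0$ of finite index in $\Mod(S)$ preserving both graphs, and a number $k$ bounding the intersection numbers along the edges of both. We must show that $\rho$ fixes every vertex.

\subsection{The extreme curves}
The next argument uses that a large projection forces a short path through the boundary of the subsurface, a principle familiar from \cite{MM2}.

\begin{lemma}\label{extreme}
The map $\rho$ fixes every extreme curve.
\end{lemma}
\begin{proof}
Let $a$ be extreme and let $Y$ be its large side. Then $a$ is the only curve that does not meet $Y$. Let $f\in G_0$ be a translation of $Y$, and let $M$ be the constant of Fact~\ref{proj}$(i)$ for $k$. Suppose that $\rho a\neq a$. Then $a':=\rho^{-1}(a)$ also differs from $a$.

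Choose a vertex $x$ of $\Gamma$ with $d(x,a)>R$, and a path $\gamma=(a=x_0,x_1,\ldots,x_s=x)$ in $\Gamma$ without repeated vertices. For $1\leq j\leq s$, the curves $f^mx_j$, $m\geq0$, are distinct, by Fact~\ref{proj}$(ii)$. Hence there is an $m_0$ such that, for all $m\geq m_0$, the path $f^m\gamma$ avoids $a'$. Its image under $\rho$ is a path of length $s$ in $\Gamma'$, from $\rho a$ to $\rho(f^mx)$, that avoids $a$. All vertices of this image meet $Y$, so
\[ d_Y\bigl(\rho a,\rho(f^mx)\bigr)\leq sM\qquad(m\geq m_0). \]
On the other hand, $d(f^mx,a)=d(x,a)>R$. So a geodesic of $\Gamma_0$ from $f^mx$ to $\rho(f^mx)$, which has length at most $R$, also avoids $a$. This gives
\[ d_Y\bigl(\rho(f^mx),f^mx\bigr)\leq(R+1)M. \]
Together, these inequalities bound $d_Y(\rho a,f^mx)$ for $m\geq m_0$, contradicting Fact~\ref{proj}$(ii)$.
\end{proof}

\subsection{The remaining vertices}
Let $F$ be the set of vertices $x$ of $\Gamma$ such that $\rho(hx)=hx$ for all $h\in G_0$. It is invariant under $G_0$, and it contains the extreme curves by Lemma~\ref{extreme}.

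\begin{lemma}\label{spread}
Every vertex of $\Gamma$ adjacent to a member of $F$ belongs to $F$.
\end{lemma}
\begin{proof}
Since $F$ and $\Gamma$ are $G_0$-invariant, it suffices to show that $\rho c=c$ whenever $c$ is adjacent to some $x\in F$. Suppose that $c':=\rho c$ differs from $c$. By Lemma~\ref{extreme} and the injectivity of $\rho$, neither $c$ nor $c'$ is extreme. Also, $x$ differs from both $c$ and $c'$.

Let $Y$ be a side of $c$ met by $x$, and let $f\in G_0$ be a translation of $Y$. The curves $f^mx$ are all adjacent to $c$ in $\Gamma$, and they are fixed by $\rho$. So they are all adjacent to $c'$ in $\Gamma'$. By Fact~\ref{proj}, the curve $c'$ does not meet $Y$. The same argument, applied to $\rho^{-1}$, shows that $c$ does not meet any side of $c'$ that is met by $x$.

Now $c'$ meets a side of $c$. Therefore $x$ meets only one side $Y$ of $c$, so that $x$ lies in $Y$, and $c'$ lies in the other side. Let $Y'$ be the side of $c'$ containing $Y$. Both $x$ and $c$ lie in $Y'$ and differ from $c'$, so both meet $Y'$. This contradicts the previous paragraph.
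\end{proof}

As $\Gamma$ is connected, $F$ is its whole vertex set. This proves Main Theorem~\ref{main2}.

\subsection{The graphs $\Gamma_{\leq k}$ and $\Gamma_D$}
\begin{proof}[Proof of Corollary~\ref{cor1}]
The graph $\Gamma_{\leq k}$ contains $\Gamma_0$, so it is admissible. By Main Theorem~\ref{main2}, its automorphisms belong to $\Aut(\Gamma_0)$. For $k\geq4$, so do its injective endomorphisms, by Main Theorem~\ref{main1}. Now apply Theorem~\ref{shack} if $S\neq S_{1,2}$, and Lemma~\ref{torus} if $S=S_{1,2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
If $n\leq1$, then the extreme curves are exactly the nonseparating ones. So in both cases it suffices to show that the graph is connected, and then to apply Main Theorem~\ref{main2}. This is clear if $0\in D$. Otherwise pick $k\in D$, and choose it even if possible.

Let $a,b$ be distinct disjoint nonseparating curves. Whether or not $a\cup b$ separates $S$, there is a curve $c$ crossing each of them once. By \eqref{twist}, the nonseparating curve $T_c^ka$ meets each of $a,b$ exactly $k$ times. Since $g\geq2$, the nonseparating curves induce a connected subgraph of $\Gamma_0$; see \cite{FM}. Hence they induce a connected subgraph of $\Gamma_D$.

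Finally, let $k$ be even and let $b$ be separating. One side of $b$ contains a nonseparating curve $a$. Join an arc in this side that crosses $a$ once to an essential arc in the other side. This gives a curve $c$ with $i(a,c)=1$ and $i(b,c)=2$. By \eqref{twist}, the nonseparating curve $T_c^{k/2}a$ meets $b$ exactly $k$ times.
\end{proof}

\section{Graphs of multicurves}\label{multi}
Let $S$ and $\cX$ be as in Main Theorem~\ref{main3}. Put $G=\Mod^\pm(S)$, and give $G$ the left-invariant word metric of a finite symmetric generating set $\Sigma$.

Choose a finite subset $t_0$ of $\cX$ that fills and contains a member of every $G$-orbit in $\cX$. This is possible because there are finitely many orbits, and because a curve together with its image under a high power of a pseudo-Anosov class fills. Let $k_0$ bound the intersection numbers within each of the sets $t_0\cup\sigma t_0$, $\sigma\in\Sigma$.

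Let $\Gamma$ be as in the theorem and let $\rho\in\Aut(\Gamma)$. Each set $h(t_0\cup\sigma t_0)$, with $h\in G$ and $\sigma\in\Sigma$, is a clique of $\Gamma$. For a clique $t$, let $\sN[t]$ be the set of vertices equal or adjacent to every member of $t$. If $t$ fills, then $\sN[t]$ is finite, by Fact~\ref{finite}$(ii)$. Put $t_h=\rho(ht_0)$ for $h\in G$. These cliques cover $\cX$.

\begin{lemma}\label{fills}
Every clique $t_h$ fills.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the graph whose vertices are the cliques $t$ of size $|t_0|$ with $\sN[t]$ finite, two of them being adjacent if their union is a clique. The neighbours of $t$ are subsets of $\sN[t]$, so $\Lambda$ is locally finite. The group $\Aut(\Gamma)$ acts on $\Lambda$. The cliques $ht_0$ all lie in one connected component of $\Lambda$, and hence so do the cliques $t_h$.

Suppose that a curve $c$ is disjoint from all members of some $t_h$. Then $T_c$ fixes the vertex $t_h$ of $\Lambda$, so it has finite orbits on the component of $t_h$. The cliques in this component cover $\cX$, so $T_c$ has finite orbits on $\cX$. But some member of $t_0$ crosses $c$, and its orbit is infinite by \eqref{twist}.
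\end{proof}

\begin{lemma}\label{alpha}
There is a quasi-isometry $\alpha$ of $G$ with the following property. For each $x\in\cX$ there is a finite set $E_x\subseteq\cX$ such that $\rho(hx)\in\alpha(h)E_x$ for all $h\in G$.
\end{lemma}
\begin{proof}
By Fact~\ref{finite}$(i)$ and Lemma~\ref{fills}, we can write $t_h=\alpha(h)u_h$, where $\alpha(h)\in G$ and $u_h$ belongs to a fixed finite list of filling cliques. For $\sigma\in\Sigma$ we have $t_{h\sigma}\subseteq\sN[t_h]$. So $\alpha(h)^{-1}\alpha(h\sigma)$ maps $u_{h\sigma}$ into the finite set $\sN[u_h]$. By Fact~\ref{finite}$(ii)$, this leaves finitely many possibilities for $\alpha(h)^{-1}\alpha(h\sigma)$. Thus $\alpha$ is Lipschitz.

Given $x\in\cX$, choose $h_x\in G$ with $x\in h_xt_0$. Then $\rho(hx)\in\alpha(hh_x)u_{hh_x}$. Since $\alpha$ is Lipschitz, $\alpha(h)^{-1}\alpha(hh_x)$ takes finitely many values as $h$ varies. This yields $E_x$.

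In the same way, $\rho^{-1}$ gives a Lipschitz map $\beta$ and finite sets $E'_x$. Let $E'$ be the union of the sets $E'_x$ over all members $x$ of the cliques in our finite list. Then
\[ ht_0=\rho^{-1}\bigl(\alpha(h)u_h\bigr)\subseteq\beta(\alpha(h))\,E'. \]
By Fact~\ref{finite}$(ii)$, the element $\beta(\alpha(h))^{-1}h$ takes finitely many values. So $\beta\alpha$ is at bounded distance from the identity, and by symmetry so is $\alpha\beta$. Hence $\alpha$ is a quasi-isometry.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main3}]
By Theorem~\ref{bkmm}, the map $\alpha$ is at bounded distance from left multiplication by some $h_0\in G$. Replace $\rho$ by $h_0^{-1}\rho$. After enlarging the finite sets $E_x$, we then have $\rho(hx)\in hE_x$ for all $h\in G$ and $x\in\cX$. Taking $h$ in the stabiliser $G_x$, we see that $\rho x$ has a finite $G_x$-orbit.

A curve $b\notin x$ has an infinite $G_x$-orbit. Indeed, it crosses some curve $c$ disjoint from $x$, and $T_c\in G_x$. Therefore $\rho x\subseteq x$ for all $x\in\cX$. In particular, $\rho$ permutes the finitely many members of $\cX$ that are contained in a given $x$, and it maps each of them to a subset of itself. Such a permutation is the identity. Hence $\rho x=x$ for all $x\in\cX$, and the original automorphism is induced by $h_0$.
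\end{proof}

\end{document}
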